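\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\colim}{\operatorname*{colim}}

\title{Discrete models of $G$-homotopy theory for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every compact Lie group $G$ we construct a countable category with finite hom-sets whose presheaves of sets model the homotopy theory of $G$-spaces with respect to all closed subgroups. The model structure is proper and cartesian, its cofibrations are the monomorphisms, and geometric realization is a Quillen equivalence which preserves finite limits and fibrations. We then show that the representables and their products can in addition be given compatible finite semialgebraic cell structures if and only if $\dim G\leq 1$. For the circle, simplicial cyclic sets have all of these properties.
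\end{abstract}

\maketitle

\section{Introduction}

Simplicial sets do more than model the homotopy theory of spaces. Every monomorphism is a cofibration, and geometric realization preserves finite limits \cite{gz} and fibrations \cite{quillen}. The same holds for simplicial $G$-sets when $G$ is finite. We ask for a category with these properties when $G$ is a compact Lie group.

For the circle, the cyclic sets of Connes \cite{connes} model the homotopy theory detected by the trivial subgroup \cite{dhk} or by all finite subgroups \cite{sp1}. Blumberg \cite{blumberg} accounted for the $S^1$-fixed points by coupling a cyclic set to a simplicial set, and proved that such pairs are Quillen equivalent to $S^1$-spaces. His construction was extended to $O(2)$ by Spali\'nski \cite{sp2} and to the compact planar Lie groups by Balchin \cite{balchin}. These groups all have dimension one. For general $G$, Elmendorf's theorem \cite{elmendorf} supplies formal models, such as simplicial presheaves on the singular complex of the orbit category, or simplicial sets over its nerve \cite{lurie}. They do not come with a realization that preserves finite limits. In the first case, for example, realization is induction along $|\Sing G|\to G$.

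Give $\Top^G$ the model structure whose weak equivalences and fibrations are detected on the fixed points of all closed subgroups. Let $\hA$ denote the category of presheaves of sets on a small category $\A$. A functor $T:\A\to\Top^G$ determines an adjunction
\[
|-|:\hA\rightleftarrows\Top^G:S,\qquad |X|=X\otimes_{\A}T,\qquad (SY)(a)=\hom_G(T(a),Y).
\]

\begin{definition}\label{exact}
The pair $(\A,T)$ is an \emph{exact model} for $G$ if $\A$ is countable with finite hom-sets and
\begin{enumerate}
\item each $T(a)$ is $G$-homotopy equivalent to an orbit,
\item realization preserves finite limits,
\item $\hA$ has a proper, combinatorial, cartesian model structure whose cofibrations are the monomorphisms and whose weak equivalences are created by realization,
\item $|-|$ and $S$ form a Quillen equivalence,
\item realization preserves fibrations.
\end{enumerate}
\end{definition}

In an exact model every object is cofibrant, and the counit $|SY|\to Y$ is a weak equivalence for every $G$-space $Y$. Both statements fail in the model of \cite{blumberg}. Our main result is the following.

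\begin{theorem}\label{main}
Every compact Lie group $G$ has an exact model in which each $T(a)$ is the product of $G$ and a contractible space.
\end{theorem}

The category $\A$ is built inductively, by freely adjoining one fibration at a time, and the contractible spaces are in general infinite complexes. One would prefer finite ones, with products subdivided as products of simplices are.

\begin{definition}
The pair $(\A,T)$ is \emph{polyhedral} if
\begin{enumerate}
\item $T$ takes values in compact semialgebraic $G$-sets and semialgebraic maps,
\item each $T(a_1)\times\dots\times T(a_n)$, $n\geq1$, has a finite $G$-CW structure whose closed cells are subcomplexes and whose subcomplexes are exactly the realizations of the subpresheaves of $a_1\times\dots\times a_n$.
\end{enumerate}
\end{definition}

Simplicial sets and cyclic sets are polyhedral. We determine when an exact model can be.

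\begin{theorem}\label{dichotomy}
A compact Lie group $G$ has a polyhedral exact model if and only if $\dim G\leq1$.
\end{theorem}

The models in dimension one are explicit. For the circle no coupling data are needed.

\begin{corollary}\label{circle}
Simplicial cyclic sets, with $T([m],[n])=\Delta^m\times S^1\times\Delta^n$, form an exact model for $S^1$.
\end{corollary}

\begin{remark}
The negative half of Theorem \ref{dichotomy} uses both conditions in the definition of a polyhedral pair. We do not know whether compactness of the $T(a)$ alone forces $\dim G\leq1$.
\end{remark}

The remaining sections contain:
\begin{enumerate}
\setcounter{enumi}{1}
\item A review of semialgebraic $G$-sets.
\item A criterion for the adjunction to give an exact model.
\item The proof of Theorem \ref{main}.
\item The category $\Lambda_G$ and the models in dimension one.
\item Constraints on invariant cell structures.
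\item The proof of Theorem \ref{dichotomy}.
\end{enumerate}

\section{A review of semialgebraic $G$-sets}

Spaces are $k$-spaces, so limits and colimits are formed on underlying sets. The realizations we construct are all cell complexes, so one may equally impose the weak Hausdorff condition.

We regard $G$ as a real algebraic group of orthogonal matrices; its closed subgroups are algebraic. Semialgebraic maps and actions are understood to be continuous. We use triangulation, dimension theory, generic smoothness and uniform finiteness in families without comment \cite{dries}. We also need the following facts. The first is due to Brumfiel \cite{brumfiel} and the others to Park and Suh \cite{ps1,ps2}.

\begin{theorem}\label{facts}
Let $P$ be a compact semialgebraic $G$-set.
\begin{enumerate}
\item The quotient of $P$ by a closed invariant semialgebraic equivalence relation is a compact semialgebraic $G$-set, and the quotient map is semialgebraic.
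\item If $P'\subset P$ is closed, invariant and semialgebraic, then $(P,P')$ is a finite $G$-CW pair.
\item $P$ embeds in an orthogonal representation as a retract of a neighborhood, equivariantly and semialgebraically.
\item Every $G$-map from $P$ to a compact semialgebraic $G$-set is $G$-homotopic to a semialgebraic one.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{tame $G$-space} is the colimit of a sequence $P_0\subset P_1\subset\cdots$ of semialgebraic inclusions of compact semialgebraic $G$-sets, called its \emph{stages}. A $G$-map is \emph{tame} if it carries each stage semialgebraically into a stage.
\end{definition}

Tame $G$-spaces are Hausdorff and are closed under finite limits of tame maps. Every compact subset of one lies in a stage.

\begin{lemma}\label{embed}
Let $f:Y\to Q$ be a continuous injection into a tame $G$-space. If the preimage of each stage lies in a quasi-compact subset of $Y$, then $f$ is a closed embedding.
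\end{lemma}

\begin{proof}
The image of a closed set meets each stage in a compact set.
\end{proof}

The next construction is a variant of Milnor's spaces of broken paths \cite{milnor}.

\begin{lemma}\label{fibration}
Let $\kappa:K\to B$ be a $G$-map from a compact semialgebraic $G$-set to a tame $G$-space. There is a tame fibration $q:Q\to B$ such that every map $G$-homotopic to $\kappa$ lifts to a weak equivalence $K\to Q$.
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is tame. Embed each stage $B_n$ in a representation, with neighborhood retraction $r_n$, and choose a closed ball $D_n$ about $0$ such that $r_n$ is defined on $B_n+D_n$. Let $n_0,n_1,\dots$ take each value infinitely often. Start with $Q_0=K$ and $q=\kappa$, and set
\[
Q_{k+1}=(Q_k\times 0)\cup\bigl((Q_k\cap q^{-1}B_{n_k})\times D_{n_k}\bigr),\qquad q(z,v)=r_{n_k}(q(z)+v),
\]
the formula for $q$ applying on the second piece. Each $Q_k$ is an equivariant deformation retract of $Q_{k+1}$, so $K\to Q=\colim Q_k$ is a weak equivalence.

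Let $L$ be a compact $G$-space and $h:L\times[0,1]\to B$ a $G$-homotopy with a lift of $h_0$. Its image lies in some $B_n$. Subdivide $[0,1]$ so that $h_t-h_{t_i}$ takes values in $D_n$ for $t\in[t_i,t_{i+1}]$. A lift $\tilde h_{t_i}$ lands in some $Q_k$ with $n_k=n$, and it extends by $\tilde h_t=(\tilde h_{t_i},h_t-h_{t_i})$. Thus $h$ lifts, which proves both assertions.
\end{proof}

\section{The adjunction between $\hA$ and $\Top^G$}

We identify objects of $\A$ with the presheaves they represent, and use the same letter for a map and its realization. For $\Pi=a_1\times\dots\times a_n$ with $n\geq 1$, put $T(\Pi)=\prod T(a_i)$. Recall that $T$ is \emph{flat} if the category of pairs $(a,t)$ with $t\in T(a)$ is cofiltered. The set $|X|$ is then a filtered colimit of the sets $X(a)$, so realization preserves finite limits on underlying sets.

\begin{definition}
The pair $(\A,T)$ is \emph{tame} if $T$ is flat, takes values in tame $G$-spaces and tame maps, and satisfies the following for each $\Pi$ and each stage $P$ of $T(\Pi)$.
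\begin{enumerate}
\item As $\gamma:c\to\Pi$ varies, with $c\in\A$, only finitely many sets $P\cap\gamma(T(c))$ occur.
\item For each $\gamma$, the set $P\cap\gamma(T(c))$ lies in the image of a stage of $T(c)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{realize}
Let $(\A,T)$ be tame.
\begin{enumerate}
\item If $X$ is finitely generated, then $|X|$ is tame, as are the maps $x:T(a)\to|X|$ for $x\in X(a)$.
\item Realization takes monomorphisms to relative $G$-cell complexes and preserves finite limits.
\item For a compact $G$-space $K$, the functor $\hom_G(K,|-|)$ preserves filtered colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subpresheaf $B\subset\Pi$, the map $|B|\to T(\Pi)$ is injective by flatness. By tameness and Lemma \ref{embed} it is a closed embedding, and its image meets each stage in one of finitely many semialgebraic sets. In particular $|\Pi|\cong T(\Pi)$.

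Let $U\to X$ be an epimorphism from a finite sum of representables, and put $R=U\times_XU$. Then $|X|=|U|/|R|$ is the colimit of the quotients of the stages of $|U|$, so Theorem \ref{facts}(1) gives (1).

For $B\subset X$, the space $|B|$ is a quotient of the closed saturated subspace $|B\times_XU|$ of $|U|$. It is therefore a closed subspace of $|X|$ meeting each stage in a semialgebraic set. Applying Theorem \ref{facts}(2) one stage at a time shows that $|B|\to|X|$ is a relative $G$-cell complex. Every monomorphism is a transfinite composite of pushouts of such inclusions $B\subset X$. Hence monomorphisms go to relative cell complexes, and equalizers are preserved. The functors $|X\times Y|$ and $|X|\times|Y|$ preserve colimits in each variable and agree on representables, and $|1|$ is a point. This proves (2).

For (3), let $X=\colim X_i$. A compact subset of the realization of a presheaf meets finitely many cells. So it lies in the image of a stage $P$ of $|U|$, for some finite sum of representables $U$ mapping to that presheaf. Any map $U\to X$ lifts to some $X_i$. Given $U\to X_i$, the relation $U\times_XU$ is the filtered union of the relations $U\times_{X_j}U$, and the traces of their realizations on $P\times P$ stabilize. For large $j$, the image of $P$ in $|X_j|$ therefore maps homeomorphically to its image in $|X|$. This gives both surjectivity and injectivity in (3).
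\end{proof}

\begin{definition}
A tame pair is \emph{rich} if the following hold.
\begin{enumerate}
\item Some monomorphism $1\amalg1\to I$ has realization $\{0,1\}\to[0,1]$.
\item Let $K$ be the product of an orbit $G/H$ and a sphere or disk. For every presheaf $X$ and $G$-map $\kappa:K\to|X|$, there is a map $Z\to X$ such that $\kappa$ lifts to a weak equivalence $K\to|Z|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{square}
Let $(\A,T)$ be rich, and let $K\subset L$ be the product of $G/H$ with $S^{n-1}\subset D^n$ or with $D^n\times0\subset D^n\times[0,1]$. Let $E\to X$ be a map of presheaves. Every map of arrows $(K\to L)\to(|E|\to|X|)$ factors through the realization of a map of arrows $(Z\to W)\to(E\to X)$, where $Z\to W$ is a monomorphism and $K\to|Z|$ and $L\to|W|$ are weak equivalences.
\end{lemma}

\begin{proof}
Apply richness to $L\to|X|$ to obtain $W_0\to X$. Apply it again to the resulting map $K\to|E\times_XW_0|$ to obtain $Z\to E\times_XW_0$, taking $Z=\emptyset$ if $K=\emptyset$. Embed $Z$ in the cone $CZ=(Z\times I)\cup_Z1$ and put $W=W_0\times CZ$. The space $|CZ|$ is $G$-contractible, so $K\to|CZ|$ extends over $L$. This gives the required map $L\to|W|$.
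\end{proof}

\begin{proposition}\label{criterion}
A rich pair satisfies conditions (2)--(5) of Definition \ref{exact}.
\end{proposition}

\begin{proof}
We check the hypotheses of Smith's theorem \cite[1.7, 1.15, 1.18]{beke}. The monomorphisms are generated by a set. The weak equivalences are closed under retracts and satisfy two out of three. They form an accessible class, since the functors $\Sing|-|^H$ preserve filtered colimits. Trivial cofibrations are closed under pushout and transfinite composition by Lemma \ref{realize}(2). A map with the right lifting property against monomorphisms is an $I$-homotopy equivalence, hence a weak equivalence. So the combinatorial model structure exists, and realization is left Quillen. The structure is left proper because all objects are cofibrant. It is cartesian because pushout products of monomorphisms are monomorphisms and $X\times-$ preserves trivial cofibrations.

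Let $E\to X$ be a fibration, and apply Lemma \ref{square} to a lifting problem for $|E|\to|X|$ with $K\subset L$ of the second kind. Then $Z\to W$ is a trivial cofibration, and a lift $W\to E$ solves the problem. Thus realization preserves fibrations. It also preserves pullbacks, so $\hA$ inherits right properness from $\Top^G$.

By \cite[1.3.16]{hovey}, it remains to show that the counit $|SY|\to Y$ is a weak equivalence. Take $K\subset L$ of the first kind, with compatible maps $K\to|SY|$ and $L\to Y$. Apply Lemma \ref{square} to $SY\to1$. The map $|Z|\cup_KL\to|W|$ is a weak equivalence of cofibrant objects under $|Z|$, hence a homotopy equivalence relative to $|Z|$. So $|Z|\to Y$ extends to a map $|W|\to Y$ whose restriction to $L$ is homotopic to the given one relative to $K$. The adjoint $W\to SY$ extends $Z\to SY$. Hence $L\to|W|\to|SY|$ extends the given map on $K$ and lifts $L\to Y$ up to homotopy relative to $K$. This is the usual criterion for a weak equivalence on $H$-fixed points.
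\end{proof}

\section{Proof of Theorem \ref{main}}

We enlarge a tame pair until it is rich. The difficulty is that new objects may have too many images in old ones. Path lifting prevents this.

\begin{definition}
The pair $(\A,T)$ is \emph{fibered} if
\begin{enumerate}
\item $\A$ is countable and has finite hom-sets and finite products,
\item $T$ is a flat functor to tame $G$-spaces which preserves finite products,
\item each $T(f)$ is a nonequivariant Serre fibration onto its image,
\item for each stage $P$ of each $T(a)$, the images of the maps $T(f)$ into $T(a)$ meet $P$ in finitely many distinct sets, all closed and semialgebraic.
\end{enumerate}
\end{definition}

A fibered pair is tame: triangulate $P\cap\gamma(T(c))$ and lift each simplex using (3). As a first example, let $\A_0$ consist of the cubes $[0,1]^n$ with trivial action, and the maps each of whose components is a coordinate, $0$ or $1$. Every such map is a projection followed by the inclusion of a diagonal of a face. Two maps which agree at a point agree on the smallest such diagonal containing it. So $\A_0$ is fibered.

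The next construction is a form of the classifying topos of an object over $X$.

\begin{definition}\label{extension}
Let $(\A,T)$ be fibered, $X$ a finitely generated presheaf and $q:Q\to|X|$ a tame fibration. The category $\A'$ has
\begin{enumerate}
\item objects $(a;x_1,\dots,x_n)$ with $n\geq0$ and $x_i\in X(a)$,
\item morphisms $(b;y_1,\dots,y_m)\to(a;x_1,\dots,x_n)$ the pairs of maps $f:b\to a$ and $\phi:\{1,\dots,n\}\to\{1,\dots,m\}$ with $f^*x_i=y_{\phi(i)}$.
\end{enumerate}
It contains $\A$ as the full subcategory with $n=0$. We extend $T$ by
\[
T(a;x_1,\dots,x_n)=\{(t,z_1,\dots,z_n)\in T(a)\times Q^n: q(z_i)=x_i(t)\},
\]
with $(f,\phi)$ sending $(t,z)$ to $(f(t),z_{\phi(1)},\dots,z_{\phi(n)})$.
\end{definition}

Left Kan extension along $\A\subset\A'$ does not change realizations, and we omit it from the notation. It is given by $X(a;x)=X(a)$.

\begin{lemma}\label{extend}
The pair $(\A',T)$ is fibered, and $q$ is the realization of a map $Z\to X$ of presheaves on $\A'$. If $X$ is representable, so is $Z$.
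\end{lemma}

\begin{proof}
Products in $\A'$ are formed by taking the product in $\A$ and concatenating the lists, and $T$ preserves them. Countability and finiteness of hom-sets are clear.

For flatness, suppose that $(f,\phi)$ and $(f',\phi')$ agree at $(t,z)\in T(b;y)$. Flatness on $\A$ provides $g:c\to b$ and $s\in T(c)$ such that $g(s)=t$, $fg=f'g$, and $g^*y_j=g^*y_k$ whenever $y_j(t)=y_k(t)$. Form an object over $c$ by listing one $g^*y_j$ for each distinct value among the $z_j$. Its evident map to $(b;y)$ hits $(t,z)$ and equalizes the two morphisms.

Given $(f,\phi):(b;y)\to(a;x)$, let $J=f(T(b))$ and
\[
N=\{(t,z)\in T(a;x): t\in J,\text{ and }z_i=z_j\text{ if }\phi(i)=\phi(j)\}.
\]
Then $T(f,\phi)$ factors as $T(b;y)\to T(b)\times_JN\to N$. The first map is a pullback of a power of $q$, and the second is a pullback of $T(b)\to J$. So $T(b;y)\to N$ is a Serre fibration, and its image is a union of path components of $N$. This proves (3). For a fixed stage $P$ there are finitely many possible sets $N\cap P$, all compact and semialgebraic. The image meets $P$ in a union of components of one of them, which proves (4).

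Put $Z(a;x_1,\dots,x_n)=\{1,\dots,n\}$ and map $i$ to $x_i$. The pullback of $Z\to X$ along $x:a\to X$ is represented by $(a;x)$. Hence $|Z|=\colim_{a\to X}T(a)\times_{|X|}Q$, which maps bijectively to $Q$. Each stage of $|X|$ is covered by stages of finitely many $T(a)$, so this bijection is a homeomorphism by Lemma \ref{embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We construct fibered pairs on categories $\A_0\subset\A_1\subset\cdots$. A \emph{task} on $\A_n$ consists of a finitely presented presheaf $X$ and a homotopy class of $G$-maps $K\to|X|$, where $K$ is an orbit times a sphere or disk. There are countably many tasks up to isomorphism, since $G$ has countably many conjugacy classes of closed subgroups and $|X|^H$ is the colimit of a sequence of compact polyhedra. To perform a task, choose $q$ by Lemma \ref{fibration} and apply Definition \ref{extension}. Perform one task at each step, ordered so that every task on every $\A_n$ is eventually performed for the Kan extension of its presheaf. Let $\A_\infty=\bigcup\A_n$.

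The pair $(\A_\infty,T)$ is fibered. Only (4) needs an argument. If $a\in\A_n$, any morphism $c\to a$ factors through an object $c_0\in\A_n$ such that $T(c)\to T(c_0)$ is a Serre fibration; one simply forgets the later lists. By (3), the image of $T(c)$ in $T(a)$ is a union of path components of the image of $T(c_0)$. Its trace on a stage is thus a union of components of one of the finitely many traces arising from $\A_n$.

The pair is also rich. The interval lies in $\A_0$. By Lemma \ref{realize}(3), any $K\to|X|$ factors through the realization of a finitely presented presheaf over $X$. That presheaf is extended from some $\A_n$, and the corresponding task supplies $Z$.

Finally, let $\A\subset\A_\infty$ be the full subcategory on the objects with $T(a)\simeq_GG$. A $G$-map $T(a)\to G$ splits $T(a)$ as $G\times T(a)/G$, and the second factor is contractible. For $b\in\A_\infty$, the tasks with $X=b$ and $K=G\times D^m$ show that every singular simplex of $T(b)$ lifts along some $a\to b$ with $a\in\A$. Applied to points, this shows that $T$ is flat on $\A$ and that restricting a presheaf to $\A$ does not change the underlying set of its realization. By Lemma \ref{embed} it does not change the topology when the presheaf is representable. Passing to colimits, the same holds for all presheaves. Every presheaf on $\A$ is the restriction of its left Kan extension, so $(\A,T)$ is tame and rich. Proposition \ref{criterion} completes the proof.
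\end{proof}

\section{The category $\Lambda_G$}

In this section $\dim G=1$. We use a variant of the cyclic category, in the manner of crossed simplicial groups \cite{fl}. Our description of realization follows Drinfeld \cite{drinfeld}. The treatment of finite subgroups is a form of edgewise subdivision \cite{bhm,saito}.

There is a finite subgroup $F$ with $G=G^0F$. Indeed, the extension class in $H^2(\pi_0G;G^0)$ is killed by the order of $\pi_0G$, so it comes from a finite subgroup of $G^0$. Choose a surjective homomorphism $e:\R\to G^0$ with $e^{-1}(F)=\Z$, and define $\epsilon_f=\pm1$ by $fe(t)f^{-1}=e(\epsilon_ft)$. Then $G$ acts isometrically on the circle $C=G/F\cong\R/\Z$.

\begin{definition}
Let $T_n\cong G\times\Delta^n$ be the space of pairs $(g,t)$, where $g\in G$ and $(t_j)_{j\in\Z}$ is a nondecreasing real sequence with $t_0=0$ and $t_{j+n+1}=t_j+1$. The category $\Lambda_G$ has objects $T_n$. Its morphisms $T_n\to T_m$ are the maps
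\[
(g,t)\mapsto\Bigl(g\,e(t_{\phi(0)})f,\ \bigl(\epsilon_f(t_{\phi(k)}-t_{\phi(0)})\bigr)_k\Bigr),
\]
where $f\in F$ and $\phi:\Z\to\Z$ is monotone with $\phi(k+m+1)=\phi(k)+\epsilon_f(n+1)$. Put $\A=\Delta\times\Lambda_G$ and $T([m],T_n)=\Delta^m\times T_n$.
\end{definition}

Following $(\phi,f)$ by $(\phi',f')$ gives $(\phi\phi',ff')$. Each morphism has a unique expression with $0\leq\phi(0)\leq n$, so hom-sets are finite. For $G=S^1$ and $F=1$ we recover the cyclic category, through its self-duality. All the maps are semialgebraic in the coordinates $\tan(\pi t_j/4N)$, $1\leq j\leq n$, where $N$ is the order of $F\cap G^0$.

Write $\Delta^m=\{0\leq s_1\leq\dots\leq s_m\leq1\}$. The \emph{support} of $(s,g,t)$ is the finite subset of $(0,1)\amalg C$ consisting of the $s_i\neq0,1$ and the points $ge(t_j)F$. A point is \emph{interior} if all the defining inequalities on $s$ and $t$ are strict. Every finite subset which meets $C$ is the support of an interior point, and morphisms do not enlarge supports.

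\begin{lemma}\label{unique}
Let $p\in T(a)$ be interior and let $p'\in T(b)$ satisfy $\supp p'\subset\supp p$. Exactly one morphism $a\to b$ carries $p$ to $p'$. It has a section if $p'$ is interior.
\end{lemma}

\begin{proof}
In the factor $\Delta$, a morphism is a nondecreasing selection of coordinates from $0,s_1,\dots,s_m,1$, and the claim is clear. In the other factor let $p=(g,t)$ and $p'=(g',t')$. There are unique $0\leq i\leq n$ and $f\in F$ with $g'=ge(t_i)f$. Since $g'e(t'_k)F=ge(t_i+\epsilon_ft'_k)F$, there is a unique $\phi(k)$ with $t_{\phi(k)}=t_i+\epsilon_ft'_k$. If $p'$ is interior then $\phi$ is injective, and a periodic monotone retraction of $\phi$ gives a section.
\end{proof}

It follows that $T$ is flat. Moreover the set $|X|$ is the colimit, over the directed set of supports, of the sets $X(a)$ attached to interior points. The transition maps are injective.

\begin{lemma}\label{poly}
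The pair $(\A,T)$ is tame and polyhedral.
\end{lemma}

\begin{proof}
Given a point of $T(\Pi)$, choose an interior point $p\in T(c)$ whose support is the union of the supports of its coordinates. Lemma \ref{unique} gives a map $\gamma:c\to\Pi$ carrying $p$ to the given point, and $(c,\gamma,p)$ is unique up to isomorphism. The condition on supports depends only on $\gamma$, so it holds at all interior points of $T(c)$. By the composition law, an automorphism $\alpha$ of $c$ with $\gamma\alpha=\gamma$ is the identity. Hence $\gamma$ is injective on the interior of $T(c)$. The images of these interiors form a finite partition of $T(\Pi)$. Boundary points have smaller supports, so the $\gamma$ are the characteristic maps of a $G$-CW structure.

Suppose that $B\subset\Pi$ and that $|B|$ meets the open cell of $\gamma$. Then some $\gamma':c'\to B$ carries an interior point into that cell. By Lemma \ref{unique}, $\gamma'$ is the composite of a split epimorphism and $\gamma$. So $\gamma$ belongs to $B$, and $|B|$ contains the closed cell. Both assertions follow.
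\end{proof}

Write $\Delta[n]$ also for its pullback to $\A$. Its realization is $\Delta^n$.

\begin{lemma}\label{fixed}
For each closed $H\subset G$ there are a cosimplicial presheaf $Z^\bullet$ over $\Delta[\bullet]$ and compatible weak equivalences $G/H\times\Delta^n\to|Z^n|$ with the following property. For every $X$, the induced map $|\Phi X|\to|X|^H$ is bijective, where $\Phi X=\hom(Z^\bullet,X)$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is finite. It acts on $C$ through a cyclic or dihedral group. Let $j:[0,1]\to C$ parametrize a fundamental arc affinely, and fix $g_0\in G$ over $j(0)$. For interior $s\in\Delta^n$, let $p_n(s)=(s,g_0,t)\in T(a_n)$ be the interior point whose support in $C$ is $H\cdot j\{0,s_1,\dots,s_n,1\}$. Extend $p_n$ affinely to $\Delta^n$.

For $h\in H$ and $\theta:[m]\to[n]$, Lemma \ref{unique} gives unique morphisms with $\alpha_hp_n=hp_n$ and $\theta_*p_m=p_n\theta$. They are independent of $s$ by continuity, since hom-sets are finite. So $a_\bullet$ is a cosimplicial object with a right $H$-action. Put $Z^n=a_n/H$. Then $p_n$ induces $G/H\times\Delta^n\to|Z^n|$.

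The group $H$ acts on the principal $G$-bundle $T(a_n)\to T(a_n)/G$. It acts affinely on the convex base and fixes the image of $p_n(s)$. Parallel transport along line segments, for an $H$-invariant connection, deforms $T(a_n)$ equivariantly onto $Gp_n(s)$. So $G/H\times\Delta^n\to|Z^n|$ is a weak equivalence. The supports of the points $p_n(s)$ are cofinal, so $|X|=\colim_sX(a_n)$, with $h$ acting by $\alpha_h^*$. Therefore $|X|^H=\colim_sX(a_n)^H=|\Phi X|$ as sets.

Otherwise $H\supset G^0$. Let $O$ be the presheaf $\hom_G(-,G/H)$ on $\Lambda_G$, and put $Z^n=\Delta[n]\times O$. Evaluation at any point identifies $O(T_n)$ with $G/H$, so $|Z^n|=\Delta^n\times G/H$. Taking the colimit over supports in $(0,1)$ reduces us to showing that $\hom(O,Y)\to|Y|^H$ is bijective for a presheaf $Y$ on $\Lambda_G$. The unit $Y\to S|Y|$ is injective, by evaluation at interior points. So it suffices to show that the map $O\to S|Y|$ determined by $y\in|Y|^H$ lands in $Y$.

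Write $y=\xi(p)$ with $\xi\in Y(T_n)$ and $p$ interior. The kernel relation of $\xi$ is a subcomplex of $T_n\times T_n$ containing $(p,gp)$ for all $g\in G^0$. Taking $g$ near $1$, we see that it contains the cell of all pairs
\[
\bigl((g,t),(ge(\eta),t')\bigr)\quad\text{with}\quad t_j<\eta+t'_j<t_{j+1}\text{ for all }j.
\]
Any two sufficiently close interior points are related in this way to a common third point. Hence $\xi$ is constant on the components of $T_n$, and it is the image of the element $\omega\in O(T_n)$ with $\omega(p)=H$. Since $F$ acts transitively on $G/H$, the element $\omega$ generates $O$.
\end{proof}

\begin{proposition}\label{dimone}
The pair $(\Delta\times\Lambda_G,T)$ is a polyhedral exact model for $G$.
\end{proposition}

\begin{proof}
By Proposition \ref{criterion} and Lemma \ref{poly} we need only prove richness. Take $I=\Delta[1]$. Let $L$ be a sphere or disk and $\kappa:L\to|X|^H$ a map. We may assume that $X$ is finitely generated. Then $\Phi X$ is finite in each degree. It has bounded dimension because $|\Phi X|$ injects continuously into the compact polyhedron $|X|^H$. So $|\Phi X|\to|X|^H$ is a homeomorphism.

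Choose a simplicial approximation to $\kappa$ and factor it as a weak equivalence followed by a Kan fibration $L'\to\Phi X$. The realization of a Kan fibration is a Serre fibration \cite{quillen}, so $\kappa$ lifts to a weak equivalence $L\to|L'|$. Let $\Psi=-\otimes_\Delta Z^\bullet$ be the left adjoint of $\Phi$. It preserves monomorphisms, since the two cofaces $Z^0\to Z^1$ have disjoint images. Induction over skeleta then shows that $G/H\times|L'|\to|\Psi L'|$ is a weak equivalence. Thus $\Psi L'\to X$ is the required map.
\end{proof}

Corollary \ref{circle} is the case $G=S^1$.

\section{Cell systems and their walls}

In this section $d=\dim G\geq1$. A \emph{coordinate map} between finite products is a map which permutes, repeats or omits coordinates.

\begin{definition}
A \emph{cell system} for $G$ is a family of compact semialgebraic $G$-sets, including $M=G$ with the left action, together with finite $G$-CW structures on all their nonempty finite products. We require that closed cells be semialgebraic subcomplexes, and that images and preimages of subcomplexes under coordinate maps be subcomplexes.
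\end{definition}

Fix a cell system, and embed its members in representations. From now on cells are open, and dimension means dimension as a semialgebraic set. In any product, let $\Sigma_k$ be the union of the cells of dimension at most $k$; it is closed. The smallest subcomplex containing a point is the closure of its cell. So a coordinate map $\pi$ carries each cell $\sigma$ into a cell $\tau$, and $\pi(\bar\sigma)=\bar\tau$.

\begin{lemma}\label{fibers}
Every fiber of $\pi:\sigma\to\tau$ has dimension at most $r=\dim\sigma-\dim\tau$. Consequently the image of a nonempty open semialgebraic subset of $\sigma$ has dimension $\dim\tau$.
\end{lemma}

\begin{proof}
The $N$-fold fiber power of $\bar\sigma$ over $\bar\tau$ is a subcomplex. The local dimension of a subcomplex is constant along each of its cells, and the diagonal carries $\sigma$ into a single cell. Over a dense open subset of $\bar\tau$ the fibers of $\bar\sigma$ have dimension at most $r$. Hence the local dimension of the fiber power at $(x,\dots,x)$ is at most $\dim\tau+Nr$ for some $x\in\sigma$, and therefore for all. If the fiber through $x$ has local dimension $r'$ at $x$, then $Nr'\leq\dim\tau+Nr$ for all $N$. So $r'\leq r$.
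\end{proof}

\begin{definition}
A semialgebraic subset of a product is \emph{saturated} if it meets each cell in an open subset of that cell. It is \emph{admissible} if it is the image of a saturated set under a coordinate projection.
\end{definition}

Open semialgebraic subsets of a product, or of one of its cells, are saturated. Saturated sets are closed under finite intersections, preimages by coordinate maps, translations, and $N\mapsto GN$. Admissible sets are therefore closed under these operations and under projections. In other words, a condition built from admissible conditions using ``and'' and ``there exists'' is admissible.

\begin{lemma}\label{skeleton}
An admissible set $N$ lies in $\Sigma_{\dim N}$.
\end{lemma}

\begin{proof}
Write $N=\pi(N')$ with $N'$ saturated. If $N'$ meets a cell $\sigma$ over $\tau$, then $\dim\tau=\dim\pi(N'\cap\sigma)\leq\dim N$ by Lemma \ref{fibers}.
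\end{proof}

\begin{definition}
Let $\tau$ be a cell of a product. A \emph{wall} over $\tau$ is a cell $\sigma\subset\tau\times M$ of dimension $\dim\tau+d-1$. A point $(b,x)\in\sigma$ is \emph{regular} if $\sigma\to\tau$ is a submersion of smooth manifolds near it. The fiber $\sigma_b$ is then a hypersurface in $M$ near $x$. Its tangent space at $x$, translated on the left to the Lie algebra $\fg$, is the \emph{direction} of $\sigma$ at $(b,x)$.
\end{definition}

The regular points form an open invariant subset of $\sigma$, which is dense by Lemma \ref{fibers}. We will show that there are few directions, and we first organize walls into foliations.

A \emph{pencil} is a smooth semialgebraic function $u:U\times V\to\R$, with $U\subset M^k$ and $V\subset M$ open, such that the differential $d_xu$ in the second variable never vanishes and
\[
\{(c,x,x')\in U\times V\times V: u(c,x)=u(c,x')\}
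\]
is admissible. Its directions are the hyperplanes $\ker d_xu$, translated to $\fg$. Restrictions and translates of pencils are pencils.

\begin{lemma}\label{pencil}
Every direction of a wall is a limit of directions of pencils.
\end{lemma}

\begin{proof}
Let $\sigma_0\subset\sigma$ be a nonempty open semialgebraic set of regular points. We find a pencil which shares a direction with $\sigma_0$. The set
\[
N_m=\{(b,x_1,\dots,x_m):(b,x_i)\in\sigma_0\text{ for all }i\}
\]
is a saturated manifold of dimension $\dim\tau+m(d-1)$. Let $\rho_m:N_m\to M^m$ be the projection. By $G$-invariance of $\sigma$, the map $\rho_1$ is a submersion. For large $m$, $\rho_m$ is nowhere a submersion. Take the largest $m$ for which it is a submersion at some point $(b_0,c_0,x_0)$, where $c_0\in M^{m-1}$.

Near $(b_0,c_0,x_0,x_0)$ the rank of $\rho_{m+1}$ is at least $md+d-1$, since the last coordinate can move along $\sigma_b$. By maximality the rank equals this number. So the image of a small neighborhood is an admissible smooth hypersurface $R$ through $(c_0,x_0,x_0)$. Omitting either of the last two coordinates is a submersion on $R$. Hence a local equation of $R$ has nonzero differential in each of these coordinates, with kernel $T_{x_0}\sigma_{b_0}$ at the base point.

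Choose a smooth semialgebraic arc $\gamma$ through $x_0$ transverse to $\sigma_{b_0}$. Define $u(c,x)$ near $(c_0,x_0)$ as the unique $t$ with $(c,\gamma(t),x)\in R$. A local section of $\rho_m$ gives a function $b(c,t)$ with $(b(c,t),c,\gamma(t))\in N_m$. The condition $x\in\sigma_{b(c,t)}$ implies $u(c,x)=t$. Both conditions define smooth hypersurfaces in the variables $(c,t,x)$, so they are locally equivalent. Thus if $u(c,x)=u(c,x')=t$, then $x$ and $x'$ both lie on $\sigma_{b(c,t)}$, and $(c,x,x')\in R$. The smooth hypersurfaces $\{u(c,x)=u(c,x')\}$ and $R$ therefore agree near the base point. So $u$ restricts to a pencil, and $\ker d_xu=T_{x_0}\sigma_{b_0}$ at $(c_0,x_0)$.
\end{proof}

The next proof uses the translations defined by three foliations of a surface. This device comes from web geometry \cite{bb} and is also familiar from group configurations in model theory.

\begin{proposition}\label{directions}
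At most $d$ hyperplanes of $\fg$ occur as directions of pencils or walls.
\end{proposition}

\begin{proof}
By Lemma \ref{pencil} it suffices to treat pencils. Suppose that $d+1$ directions occur. After translating and concatenating parameters, we have $d+1$ pencils on a common $U\times V$ whose differentials in $x$ are pairwise independent. Shrink $U\times V$ so that every subfamily of these differentials has constant rank. Choose a minimal dependent subfamily $u_1,\dots,u_r$. Then $r\geq3$. Put $w=(u_3,\dots,u_{r-1})$, and suppress the parameter $c\in U\subset M^k$ from the notation. After shrinking again, $(u_1,u_2,w)$ is a submersion and
\[
u_r=\Theta(u_1,u_2,w),
\]
where $\Theta$ is smooth and semialgebraic on a box and its first two partial derivatives never vanish.

Fix $(c_0,x_0)\in U\times V$ and an integer $N$. For $(c,x,x')$ in a small neighborhood $\Omega_N$ of $(c_0,x_0,x_0)$, define $s_0,\dots,s_N$ by
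\[
s_0=u_1(x),\qquad \Theta(s_{j+1},u_2(x),w(x))=\Theta(s_j,u_2(x'),w(x)).
\]
If $u_2(x)\neq u_2(x')$, then $\Theta(s_j,u_2(x),w(x))$ is strictly monotone in $j$, so the $s_j$ are distinct.

The condition $u_1(z)=s_j$ on $(c,x,x',z)\in\Omega_N\times V$ is admissible. This is clear for $j=0$. For $\Omega_N$ small enough, $u_1(z)=s_{j+1}$ holds exactly when there exist $y,y'\in V$ with
\begin{gather*}
u_1(y')=s_j,\qquad u_2(y')=u_2(x'),\qquad w(y')=w(x),\qquad u_r(y')=u_r(y),\\
u_1(y)=u_1(z),\qquad u_2(y)=u_2(x),\qquad w(y)=w(x),
\end{gather*}
and the claim follows by induction. By Lemma \ref{skeleton}, these $N+1$ hypersurfaces lie in the union $\Sigma$ of the cells of positive codimension in $M^{k+3}$.

Let $E(c,x,x')$ be the set of $s\in\R$ for which $\{z\in V:u_1(z)=s\}$ is nonempty and lies in the fiber $\Sigma_{c,x,x'}$. This is a semialgebraic family which does not depend on $N$. For generic $(c,x,x')$ the fiber has dimension less than $d$, so $E(c,x,x')$ is finite. The finite members of a semialgebraic family have bounded size. But at generic points of $\Omega_N$ the size exceeds $N$, a contradiction.
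\end{proof}

For a subgroup $K\subset G$, put $R_K=\{(x,y)\in M^2:x^{-1}y\in K\}$.

\begin{lemma}\label{subgroup}
Each direction $\fh$ of a wall is the Lie algebra of a closed connected subgroup $K\supset[G^0,G^0]$. The set $R_K$ is admissible and is a subcomplex.
\end{lemma}

\begin{proof}
By Lemma \ref{pencil} and Proposition \ref{directions}, some pencil has constant direction $\fh$. Its level sets integrate the left invariant distribution defined by $\fh$, so $\fh$ is a subalgebra. Choose an invariant inner product on $\fg$. The operators $\operatorname{ad}h$, $h\in\fh$, are skew and preserve the line $\fh^\perp$, so they annihilate it. Thus $\fh^\perp$ is central and $\fh\supset[\fg,\fg]$.

Let $K$ be the corresponding connected subgroup. Shrink the pencil into a foliation chart, so that each level set lies in one coset of $K$. Omit the parameter and take the union of all translates. This gives an admissible set $\{x^{-1}y\in W\}$, where $W\subset K$ is semialgebraic and is a neighborhood of $1$ in the Lie group $K$. The sets $\{x^{-1}y\in W^n\}$ are also admissible, of dimension $2d-1$. Hence $R_K\subset\Sigma_{2d-1}$. So the closure of $K$ has dimension less than $d$, and $K$ is closed. Then $K=W^n$ for some $n$, and $R_K$ is admissible.

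A cell $\sigma$ of dimension $2d-1$ is open in $\Sigma_{2d-1}$. By invariance of domain, $\sigma\cap R_K$ is open in $\sigma$. It is also closed and invariant, so it is empty or all of $\sigma$. Such cells are dense in $R_K$, which is therefore a subcomplex.
\end{proof}

\begin{proposition}\label{abelian}
If $G$ has a cell system, then $G^0$ is a torus.
\end{proposition}

\begin{proof}
Suppose that $K$ is closed and $R_K$ is a subcomplex. Then each $G\times_KK^n$ is a subcomplex of $M^n$, and intersecting its cells with $K^n$ gives a cell system for $K$. This applies to $K=G^0$, so we may assume that $G$ is connected.

We claim that there is a wall. Suppose that $M^3$ has no cell of dimension $3d-1$. The complement of $\Sigma_{3d-2}$ is connected, so it is a single cell $\sigma$. Exchanging the first two coordinates gives an involution of $\sigma/G\cong\R^{2d}$, which has a fixed point by P.~A.~Smith's theorem. So $(x_2,x_1,x_3)=g(x_1,x_2,x_3)$ for some point of $\sigma$ and some $g$. This forces $g=1$ and $x_1=x_2$. But $\{x_1=x_2\}$ is a subcomplex of smaller dimension, a contradiction. Thus there is a cell of dimension $3d-1$. The cell of $M^2$ below it has dimension $2d$ or $2d-1$. In the first case the upper cell is a wall, and in the second case the lower one is.

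Lemma \ref{subgroup} now gives a closed connected subgroup $K\supset[G,G]$ of dimension $d-1$ which has a cell system. By induction on dimension $K$ is abelian. So the semisimple group $[G,G]$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{dichotomy}}

If $G$ is finite, simplicial $G$-sets form a polyhedral exact model, with $T=G\times\Delta^\bullet$. The case $\dim G=1$ is Proposition \ref{dimone}. Suppose now that $(\A,T)$ is a polyhedral exact model and $d=\dim G\geq2$.

Since $|SG|\simeq G$, some $T(a)$ maps equivariantly to $G$ and is therefore free. A $G$-cell of the form $G\times D^0$ in it is the realization $M\cong G$ of a subpresheaf $m$. Every subcomplex of a product is a finite union of images of spaces $T(c)$, so it is semialgebraic. Realization preserves images and pullbacks. Hence $M$ and the spaces $T(a)$ form a cell system, and $G^0$ is a torus by Proposition \ref{abelian}.

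Let $K_1,\dots,K_l$ be the subtori corresponding to the directions of walls. Since $d\geq2$, there is a surjective character $\chi:G^0\to\R/\Z$ whose kernel $H$ is connected and differs from every $K_i$. We use an $H$-fixed point to produce a further direction.

\begin{lemma}\label{band}
There are $a\in\A$, $b_0\in T(a)$ and a subcomplex $B\subset T(a)\times M$ whose fiber over $b_0$ is $\chi^{-1}(D)$, where $D$ is a nonempty proper closed subset of $\R/\Z$.
\end{lemma}

\begin{proof}
The counit $\psi:|S(G/H)|\to G/H$ is a weak equivalence, so there is an $H$-fixed point $y$ over $G^0/H$. Translating by $G^0$, we may assume that $\psi(y)=H$. Write $y=\xi(b_0)$ with $\xi:a\to S(G/H)$, and let $X$ be the image of $\xi$. Define a $G$-invariant map
\[
\theta:|X|\times M\to H\backslash G,\qquad\theta(z,x)=\psi(z)^{-1}x.
\]
Identify the component $H\backslash G^0$ with $\R/\Z$, so that $\theta(y,x)=\chi(x)$ for $x\in G^0$.

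Each $T(c)/G$ is contractible. So $\theta^{-1}(\R/\Z)$ is the union of the images of finitely many maps $\gamma_i:c_i\to X\times m$, and each $\theta\gamma_i$ lifts to an invariant function $\theta_i:T(c_i)\to\R$. For $p\in|X|\times M$, let $L(p)$ be the set of all values $\theta_i(t)$ with $\gamma_i(t)=p$. For $k\in\Z$, let $B_k$ be the set of $p$ such that $L(p)$ meets $L(p)+k$.

For any $c\to c_i\times_{X\times m}c_j$, the function $\theta_i-\theta_j$ on $T(c)$ is invariant and integer valued, hence constant. Since realization preserves pullbacks, $B_k$ is the union of the images of those $T(c)$ on which the constant is $k$. So $B_k$ is the realization of a subpresheaf of $X\times m$.

The set $L=\bigcup_{x\in G^0}L(y,x)$ is compact and nonempty. Since $y$ is $H$-fixed, $L(y,x)$ depends only on $\chi(x)$. It is therefore the set of all points of $L$ over $\chi(x)$. Take the largest $k$ for which $L'=L\cap(L+k)$ is nonempty. By maximality, $L'$ injects into $\R/\Z$. Its image $D$ is proper, because no subset of $\R$ is homeomorphic to a circle. The fiber of $B_k$ over $y$ is $\chi^{-1}(D)$, and we let $B$ be the preimage of $B_k$ in $T(a)\times M$.
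\end{proof}

\begin{proof}[End of the proof of Theorem \ref{dichotomy}]
Let $\tau$ be the cell containing $b_0$, and let $\Sigma$ be the union of the cells of $\tau\times M$ of dimension less than $\dim\tau+d$. It is closed in $\tau\times M$, and $\dim\Sigma_{b_0}<d$ by Lemma \ref{fibers}. Every other cell of $\tau\times M$ is open in $\tau\times M$, and is either contained in $B$ or disjoint from it. Hence $\Sigma_{b_0}$ contains the frontier of $\chi^{-1}(D)$, and so it contains a coset $x_0H$. By Lemma \ref{fibers} again, $(b_0,x)$ lies on a wall for all $x\in x_0H$ outside a set of dimension at most $d-2$.

For every point $(b,x)$ of a wall over $\tau$, there is an $i$ with $\{b\}\times xK_i\subset\Sigma$. Indeed, a regular point has a semialgebraic neighborhood $\sigma_0$ in the wall on which the direction is constant, say that of $K_i$. Each fiber of $\sigma_0$ then lies in finitely many cosets of $K_i$. So $\sigma_0K_i$ has dimension $\dim\tau+d-1$. It is admissible by Lemma \ref{subgroup}, and it lies in $\Sigma$ by Lemma \ref{skeleton}. The statement for all points follows because regular points are dense, $\Sigma$ is closed, and there are finitely many $K_i$.

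For some $i$, therefore, the semialgebraic set $\{x\in x_0H:xK_i\subset\Sigma_{b_0}\}$ has dimension $d-1$. It contains a nonempty open subset of $x_0H$. Since $H$ and $K_i$ are distinct subtori of codimension one, the union of the corresponding cosets $xK_i$ has interior in $M$. This contradicts $\dim\Sigma_{b_0}<d$.
\end{proof}

\end{document}
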